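\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\mathfrak S}

\title[Moments of the number of divisors of the Euler function]{Moments of the number of divisors of the Euler function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Luca and Pomerance, and later Kim, bounded the averages of $\tau(\phi(n))$ and $\tau(\lambda(n))$. For every real $s>0$ we find an asymptotic formula for the logarithm of the $s$-th moment of these functions, and we prove it in every interval $(x,x+h]$ with $x^{1/2+\eps}\le h\le x$. For almost all intervals we determine the least possible size of $\log h$ up to a factor $2$. For $s\ne1$ the proof uses a recent bilinear estimate of OpenAI.
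\end{abstract}
\maketitle

\section{Introduction}
Let $\phi$ and $\lambda$ be the functions of Euler and Carmichael, and let $\tau$ be the divisor function. By work of Erd\H os and Pomerance \cite{EP}, both $\tau(\phi(n))$ and $\tau(\lambda(n))$ equal $2^{(1/2+o(1))(\log\log n)^2}$ for almost all $n$. Their averages are much larger. Luca and Pomerance \cite{LP,LP2} proved that both averages over $n\le x$ lie between
$$
\exp\left((b_1+o(1))\sqrt{\frac{\log x}{\log\log x}}\right)\quad\text{and}\quad\exp\left((b_2+o(1))\sqrt{\frac{\log x}{\log\log x}}\right),
$$
with $b_1=\frac17e^{-\gamma/2}$ and $b_2=2\sqrt2e^{-\gamma/2}$. Kim \cite[Theorem 1.1]{K} obtained $b_1=2e^{-\gamma/2}$, and conjectured that $b_2$ is the true constant.

In this paper we treat all positive moments, and we treat them in short intervals. Let $\kappa>1$ be real. Call a multiplicative function $f$ \emph{$\kappa$-admissible} if, for some constant $B$,
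$$
\kappa\le f(q^a)\le\min\big(\kappa^a,(a+1)^B\big)\qquad(q\text{ prime},\ a\ge1).
$$
Examples are $\tau^s$ with $\kappa=2^s$, the $\kappa$-fold divisor function $\tau_\kappa$, and $\kappa^{\omega}$. Put
$$
\LL=\LL_\kappa(x):=C_\kappa\left(\frac{\log x}{\log\log x}\right)^{1-1/\kappa},\qquad C_\kappa:=\left(\frac{\kappa}{\kappa-1}\right)^{2-1/\kappa}e^{-\gamma(1-1/\kappa)}.
$$

\begin{theorem}
Let $f$ be $\kappa$-admissible, let $F(n)$ be $f(\phi(n))$ or $f(\lambda(n))$, and let $\eps>0$. As $x\to\infty$, uniformly for $x^{1/2+\eps}\le h\le x$,
$$
\frac1h\sum_{x<n\le x+h}F(n)=\exp\big((1+o(1))\LL_\kappa(x)\big).
$$
The same formula holds for $\frac1x\sum_{n\le x}F(n)$.
\end{theorem}

Since $C_2=b_2$, the case $f=\tau$ shows that the formula conjectured by Kim holds in every interval of length $x^{1/2+\eps}$. The case $f=\tau^2$ gives, for example,
$$
\sum_{n\le x}\tau(\lambda(n))^2=x\exp\left(\Big(\big(\tfrac43\big)^{7/4}e^{-3\gamma/4}+o(1)\Big)\left(\frac{\log x}{\log\log x}\right)^{3/4}\right).
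$$

The integers responsible for these averages are sparse, so a very short interval usually misses them. Our second theorem locates the transition. Put
$$
H:=\frac{\log\kappa}{\kappa}\,\LL_\kappa(x)\log\log x.
$$
For $f=\tau$ this is $\sqrt2e^{-\gamma/2}(\log2)\sqrt{\log x\log\log x}$. By \emph{almost all $X$} we mean all $X\in[x,2x]$ outside a set of measure $o(x)$.

\begin{theorem}
Let $F$ be as in Theorem 1.1, and fix $\eps>0$ and $0<t<1$. If $e^{(2+\eps)H}\le h\le x$, then for almost all $X$,
\begin{equation}\label{aa}
\frac1h\sum_{X<n\le X+h}F(n)=\exp\big((1+o(1))\LL_\kappa(x)\big).
\end{equation}
If $1\le h\le e^{tH}$, then for almost all $X$ this fails, and in fact
\begin{equation}\label{ab}
\frac1h\sum_{X<n\le X+h}F(n)\le\exp\big((t-t\log t+o(1))\LL_\kappa(x)\big).
\end{equation}
\end{theorem}

We expect that the transition is exactly at $H$. In Section 5 we deduce this from the Lindel\"of hypothesis.

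\begin{conj}
Formula \eqref{aa} holds for almost all $X$ when $e^{(1+\eps)H}\le h\le x$.
\end{conj}

From \cite{LP} we take the removal of the small prime factors of $\phi(n)$ and the use of Rankin's method. As in \cite{LP,K}, the lower bound comes from products of many primes $p_i$. The obstacle in \cite{K} was the joint distribution of the primes that divide several $p_i-1$. We avoid it by using only a first moment. To reach short intervals we attach an unrestricted integer factor, as Balog \cite{B} did for smooth numbers. For Theorem 1.2 we also use the splitting of frequencies of Matom\"aki and Radziwi\l\l\ \cite{MR}. For the upper bound we find an unrestricted factor inside a given integer by the pigeonhole principle.

The constant $C_\kappa$ comes from a Titchmarsh divisor problem of order $\kappa$ (Lemma 2.3). For $\kappa=2$ the required case is in \cite{K}. For $\kappa\ne2$ we derive it from a bilinear estimate in the 2026 preprint \cite{O}, which is quoted without proof as Lemma 2.2. The results for $\kappa=2$ do not depend on that preprint. The Titchmarsh problem for $\tau_k$ with $k$ an integer was recently solved by Hu, L\"u, Wang and Wu \cite{HLWW}; see also \cite{X}. We need real orders and uniformity in the small primes, so we give the deduction in full.

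The letters $p,q$ denote primes, and $P^+(n)$, $P^-(n)$ are the largest and least prime factors of $n$, with $P^+(1)=1$, $P^-(1)=\infty$. We write $L=\log x$, $\ell=\log\log x$, $V(y)=\prod_{p\le y}(1-1/p)$, and $n\sim x$ for $x<n\le2x$. Also,
$$
\omega_z(n):=\sum_{q\mid n,\ q>z}1,\qquad f_z(n):=\prod_{q^a\|n,\ q>z}f(q^a).
$$
Implied constants may depend on $\kappa$, $B$ and $\eps$. The largest admissible function with given $\kappa,B$ is denoted by $f^+$. Since $\log f^+(q^a)$ is increasing and concave in $a\ge0$, we have $f^+(m)\le f^+(mn)\le f^+(m)f^+(n)$ for all $m,n$. Since $\lambda(n)$ divides $\phi(n)$ and has the same prime factors,
\begin{equation}\label{sand}
\kappa^{\omega(\phi(n))}\le F(n)\le f^+(\phi(n)).
\end{equation}

\section{Lemmas}
We start with two known upper bounds. The first follows from Pollack \cite[Theorem 1.1]{P}, on sifting $(p-1)/d$ by the class $-1/d$ modulo the primes $q\le y^{1/4}$, $q\nmid d$. The second is a case of Nair and Tenenbaum \cite[Theorem 1]{NT}.

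\begin{lemma}
Let $u$ be multiplicative with $0\le u\le\tau^A$. For $y\ge2$ and $d\le\sqrt y$,
\begin{equation}\label{pol}
\sum_{\substack{p\le y\\ p\equiv1\bmod d}}u\Big(\frac{p-1}d\Big)\ll_A\frac y{\phi(d)\log^2y}\exp\Big(\sum_{q\le y}\frac{u(q)}q\Big).
\end{equation}
There is an absolute $\eps_0>0$ with the following property. If $G_1,G_2\ge0$ satisfy $G_i(mn)\le\min(A^{\Omega(m)},Am^{\eps_0})G_i(n)$ whenever $(m,n)=1$, then
\begin{equation}\label{nt}
\sum_{m\le x}G_1(2m+1)G_2(m)\ll_A\frac x{L^2}\sum_{m\le x}\frac{G_1(m)}m\sum_{m\le x}\frac{G_2(m)}m.
\end{equation}
\end{lemma}

The next lemma is \cite[Theorem 3.1]{O}, with damping parameter $1/2$ and no twist. Put
$$
W=\exp(L^{0.24}),\qquad\rho(m)=\frac{1_{P^-(m)>W}}{V(W)},\qquad\alpha_0(m)=1_{m\text{ prime}}-\frac{\rho(m)}{\log m}.
$$
Fixed exponents $0.1<a_1<\dots<a_K<0.2$ define a \emph{family of $K$ bands} $[\exp(L^{a_i}),\exp(2L^{a_i})]$. Let $\omega^{(i)}(n)$ be the number of primes in the $i$-th band that divide $n$, and let
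$$
\mathcal W(n)=\prod_{i\le K}\omega^{(i)}(n)2^{-\omega^{(i)}(n)}\in[0,1].
$$

\begin{lemma}
Fix $\delta,A>0$. There is $K_0=K_0(\delta,A)$ such that the following holds for each fixed family of $K\ge K_0$ bands. Let $M_1,M_2\ge x^\delta$ with $M_1M_2=x$, and let $I\subset[M_1,2M_1]$ be an interval. Let $|\beta_b|\le L^A$, with $\beta$ supported on $b\in[M_2,2M_2]$, $P^-(b)>W$. Let $|G|\le1$, with $G(pn)=G(n)$ for all $n$ and all primes $p$ in the bands. Then, uniformly in $M_1,M_2,I,\beta,G$,
$$
\sum_{a\in I}\sum_b\alpha_0(a)\beta_b\,G(ab-1)\mathcal W(ab-1)\ll xL^{-A}.
$$
\end{lemma}

We use it to extend \cite[Lemma 5]{LP} and \cite[Lemma 2.2]{K} to all $\kappa$. The idea of removing $\mathcal W$ by averaging over families of bands is from \cite{O}.

\begin{lemma}
Let $f$ be $\kappa$-admissible and fix $C>0$. As $y,z\to\infty$ with $z\le\log^Cy$,
$$
R_z(y):=\sum_{p\le y}f_z(p-1)=\frac{1+o(1)}{\Gamma(\kappa)}\,\frac y{\log y}\left(\frac{\log y}{e^\gamma\log z}\right)^{\kappa-1}.
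$$
\end{lemma}
\begin{proof}
The primes with $q^2\mid p-1$ for some $q>z$ contribute $O(1/z)$ times the main term. This follows from \eqref{pol} with $u=f_z^+$, $d=q^2$ for $q\le y^{1/4}$, and from the divisor bound for larger $q$. So it is enough to treat one $f$ for each $\kappa$. In particular, for $\kappa=2$ and $z\le\frac1{20}\log y$ the lemma follows from \cite[Lemma 2.2]{K}.

In general we take $u=\kappa^{\omega_z}$. By dyadic summation it suffices to prove, for $z\to\infty$ with $z\le L^{C+1}$, that
\begin{equation}\label{goal}
\sum_{n\sim x}\Lambda(n)u(n-1)=(1+o(1))xM,\qquad M:=\frac1{\Gamma(\kappa)}\Big(\frac L{e^\gamma\log z}\Big)^{\kappa-1}.
\end{equation}
Steps 1--5 below are also valid for $\kappa=1$, when $u=1$ and $M=1$.

\emph{Step 1: the distribution of $u$.} Let
$$
\Sg(m)=\prod_{q\mid m}\frac q{q-1}\prod_{q\nmid m}\Big(1-\frac1{(q-1)^2}\Big).
$$
This vanishes for odd $m$, and $u(2m)\Sg(2m)=\Sg(2)\tilde u(m)$, where $\tilde u(m)=u(m)\prod_{2<q\mid m}\frac{q-1}{q-2}$. Each of $u,\tilde u$ has the form $\tau_\kappa*g$, where $g$ is multiplicative, $g(q^a)\ll1$, and $g(q)\ll1/q$ for $q>z$. Hence $\sum_d|g(d)|d^{-1+1/\log z}\le(\log z)^{O(1)}$, and so $\sum_{d>\exp\sqrt L}|g(d)|/d\ll_AL^{-A}$ for all $A$. For $\tilde u$, Mertens' theorem gives
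$$
\sum_d\frac{g(d)}d=\frac{2+o(1)}{\Sg(2)}(e^\gamma\log z)^{1-\kappa}.
$$
The Selberg--Delange formula $\sum_{m\le y}\tau_\kappa(m)=y(\log y)^{\kappa-1}(1/\Gamma(\kappa)+O(1/\log y))$ now yields
\begin{equation}\label{mean}
\sum_{n\sim x}u(n-1)\Sg(n-1)=(1+o(1))xM.
\end{equation}
We also have, for every $A$,
\begin{equation}\label{bv}
\sum_{k\le x^{1/3}}\Big|\sum_{n\sim x,\ k\mid n}u(n-1)-\frac1{\phi(k)}\sum_{n\sim x,\ (n-1,k)=1}u(n-1)\Big|\ll_AxL^{-A}.
\end{equation}
Indeed, $\tau_\kappa$ satisfies the Bombieri--Vinogradov theorem, by Wolke \cite[Satz 1]{W}. This handles the terms $g(d)$ with $d\le\exp\sqrt L$. The remaining part $u'$ of $u$ satisfies $|u'|\le\tau^{O(1)}$ and $\sum_{m\le2x}|u'(m)|\ll_AxL^{-A}$. It contributes $\ll\sum_{n\sim x}(\tau(n)+L)|u'(n-1)|$, which is acceptable by Cauchy's inequality.

\emph{Step 2: a decomposition of $\Lambda$.} Fix $0<\delta<1/40$, and put $Y=x^\delta$, $D=x^{1/4}$. Let $r(m)=1_{P^-(m)>Y}$ and $\mu_Y=\mu r$, and define
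$$
\rho_0(m)=\rho(m)1_{m\le Y},\quad\rho_1(m)=\rho(m)1_{P^+(m)\le Y},\quad\rho_2(m)=\rho_1(m)m^{1/\log Y}.
$$
The function $\alpha=\Lambda r-\rho+\rho_0$ is supported on $m>Y$. There it equals $\alpha_0(m)\log m$, except at proper prime powers. Since $\mu_Y\log=-\mu_Y*(\Lambda r)$ and $\mu_Y*\rho=\rho_1$, we have
$$
\mu_Y(d)\log d=(\mu_Y*\rho_0)(d)-(\mu_Y*\alpha)(d)-\rho_1(d).
$$
For $d>D$, use this identity and then insert it twice into the first term on its right. It is only applied at arguments greater than $D/Y^2>x^{1/5}$. We obtain
\begin{multline}\label{mu}
\mu_Y(d)=-\sum_{j=0}^2\ \sum_{d=l_1\cdots l_jd'}\frac{\rho_0(l_1)\cdots\rho_0(l_j)\big((\mu_Y*\alpha)(d')+\rho_1(d')\big)}{\prod_{i=0}^j\log(d'l_{i+1}\cdots l_j)}\\+O\big(L^{-3}(r*\rho_0^{*3})(d)\big).
\end{multline}
Here $d'>x^{1/5}$, so $\rho_1(d')\le e^{-1/(5\delta)}\rho_2(d')$. Substitute \eqref{mu} in the terms $d>D$ of $\Lambda(n)r(n)=\sum_{dm=n}\mu_Y(d)r(m)\log m$. For $n\sim x$ this gives $\Lambda r=\Lambda_1+\Lambda_2+\Lambda_3$, where
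$$
\Lambda_1(n)=r(n)\sum_{d\mid n,\ d\le D}\mu_Y(d)\log(x/d),
$$
$\Lambda_2$ consists of the terms containing $\alpha$, and, with $\nu_{i,j}:=L^{1-j}r^{*i}*\rho_2^{*j}$,
$$
\Lambda_3\ll L^{-1}\nu_{2,0}+\nu_{2,3}+e^{-1/(5\delta)}(\nu_{1,1}+\nu_{1,2}+\nu_{1,3}).
$$
Each $\nu_{i,j}$ here is supported on odd integers. It is a constant multiple of a multiplicative function bounded by $\min\big((5e)^{\Omega(m)},\tau_5(m)m^{1/\log Y}\big)$. Mertens' theorem gives $\sum_{m\le x}\nu_{i,j}(m)/m\ll\delta^{j-i}L$. So, if $G$ is as in \eqref{nt} and $G(2m)=G(m)$, then for large $x$,
\begin{equation}\label{nu}
\sum_{n\sim x}\nu_{i,j}(n)G(n-1)\ll_A\delta^{j-i}\frac xL\sum_{P^+(m)\le x}\frac{G(m)}m.
\end{equation}
For $G=u$ the last sum is $\asymp LM$. Therefore $\sum_{n\sim x}\Lambda_3(n)u(n-1)\ll\delta xM$, with a constant independent of $\delta$.

\emph{Step 3: the sum with $\Lambda_1$.} Fix $d\le D$ with $r(d)=1$. In $r(n)$, detect $2\nmid n$ exactly. For the odd primes up to $Y$, use the upper and lower sieve weights of level $x^{1/13}$ from the fundamental lemma \cite[Lemma 6.3]{IK}. Then apply \eqref{bv}, and in the main terms sum over the sieve weights with $n$ fixed. The sieve density at $q$ is $1_{q\nmid n-1}/(q-1)$, and
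$$
\prod_{q\le Y,\ q\nmid n-1}\Big(1-\frac1{q-1}\Big)=(1+o(1))V(Y)\Sg(n-1).
$$
The condition $(n-1,d)=1$ excludes only $x^{1+o(1)}/Y$ integers. Hence by \eqref{mean},
$$
\sum_{n\sim x,\ d\mid n}r(n)u(n-1)=\big(1+O(e^{-1/(13\delta)})\big)\frac{V(Y)}{\phi(d)}xM+E_d,\qquad\sum_d|E_d|\ll xL^{-2}.
$$
Since $LV(Y)\sum_{d\le D}r(d)/\phi(d)\ll\delta^{-2}$, we conclude that
$$
\sum_{n\sim x}\Lambda_1(n)u(n-1)=(c_\delta(x)+O(\delta))xM,\qquad c_\delta(x):=V(Y)\sum_{d\le D}\frac{\mu_Y(d)}{\phi(d)}\log\frac xd.
$$
Note that $c_\delta(x)$ does not depend on $u$.

\emph{Step 4: the weighted sum with $\Lambda_2$.} Given a family of $K$ bands, let $u^\circ(m)$ be the value of $u$ at the largest divisor of $m$ having no prime factor in the bands. We claim that if $K$ is large in terms of $\delta$ and $\kappa$, then
\begin{equation}\label{II}
\sum_{n\sim x}\Lambda_2(n)u^\circ(n-1)\mathcal W(n-1)\ll x/L.
\end{equation}
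By \eqref{mu}, $-\Lambda_2(n)$ is the sum, over $j\le2$ and $n=ab$ with $b=kl_1\cdots l_jm$, of
$$
\alpha(a)\mu_Y(k)\rho_0(l_1)\cdots\rho_0(l_j)r(m)\log m\cdot\frac{1_{akl_1\cdots l_j>D}}{\prod_{i=0}^j\log(akl_{i+1}\cdots l_j)}.
$$
In a nonzero term, $a>Y$, $b\ge m>Y$ and $P^-(b)>W$. Let $A$ be large. Replace $\alpha(a)$ by $\alpha_0(a)\log a$, and delete the terms with $\tau(b)>L^A$. Cut the range $a>Y$ into intervals $(a_0,a_0(1+L^{-A})]$. Replace $a$ by $a_0$ in the factor $\log a$, in the last fraction, and in the condition $ab\sim x$. With the other variables fixed, the two cutoffs change only for $a$ in $O(1)$ intervals of length $O(L^{-A}x/b)$, and $x/b\gg Y$.

These operations therefore alter $\Lambda_2(n)1_{n\sim x}$ by a function $E(n)$, supported on $n\le3x$, with
$$
E(n)\ll(L\tau(n))^{O(1)},\qquad\sum_n|E(n)|\ll xL^{O(1)-A}.
$$
By Cauchy's inequality the left side of \eqref{II} changes by $O(xL^{O(1)-A/2})$. Replacing $u^\circ$ by $\min(u^\circ,L^A)$ costs no more, since the difference is at most $L^{-A}u^2$. The exponents $O(1)$ depend only on $\kappa$, so we can fix $A$ to make these errors $O(x/L)$. There remain $O(L^{A+1})$ sums of the shape in Lemma 2.2, each multiplied by $L^A$. They have $M_1=a_0$, $M_2=x/a_0$, both at least $x^{\delta/2}$, and $|\beta_b|\le L^{O(A)}$, $G=\min(L^{-A}u^\circ,1)$. That lemma gives \eqref{II}.

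\emph{Step 5: removing the weight.} Fix such a $K$. Take $J$ families with no exponent in common, with associated functions $u_j^\circ$, $\mathcal W_j$. Give the integers with $P^+(m)\le x$ probabilities proportional to $u(m)/m$. Let $Z_j=c_j\mathcal W_ju_j^\circ/u$, with $c_j$ chosen so that $Z_j$ has mean $1$. The reciprocal sum of the primes in each band tends to $\log2$, so $c_j\ll_K1$ and $0\le Z_j\ll_K1$. The $Z_j$ depend on disjoint sets of primes, so they are independent. Thus $S=\sum_{j\le J}(Z_j-1)$ has mean square $O_K(J)$.

We have $|S(mn)-S(n)|\ll_K\omega(m)$. So $G=u\cdot(1+|S|)$ is allowed in \eqref{nu}, with a constant independent of $J$. Also $\Lambda_2=\Lambda r-\Lambda_1-\Lambda_3\ll\nu_{2,0}+|\Lambda_3|$. Writing $u=J^{-1}\sum_juZ_j-J^{-1}uS$, we get from \eqref{II} and \eqref{nu} that
$$
\sum_{n\sim x}\Lambda_2(n)u(n-1)=O_{\delta,K}(xM/\sqrt J)+o(x).
$$
As $J$ is arbitrary, this sum is $o(xM)$.

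Altogether the sum in \eqref{goal} is $(c_\delta(x)+O(\delta))xM$ for large $x$. The case $\kappa=1$ and the prime number theorem show that $c_\delta(x)=1+O(\delta)$. Letting $\delta\to0$ proves \eqref{goal}.
\end{proof}

From now on we set
$$
v:=\left(\frac{\kappa e^{-\gamma}}{\kappa-1}\,\frac L\ell\right)^{1-1/\kappa},\qquad\sigma:=\frac vL,\qquad z:=\frac v{\sqrt\ell}.
$$
Then $\sigma=L^{-1/\kappa+o(1)}$, and
\begin{equation}\label{par}
\LL=v+\frac v{\kappa-1},\qquad H=\frac{v\ell\log\kappa}{\kappa-1},\qquad(e^\gamma\sigma\log z)^{1-\kappa}=(1+o(1))v.
\end{equation}
For an admissible $f$, let $w$ be the completely multiplicative function with $w(p)=f_z(p-1)$. The next lemma shows that $\sigma\log p$, weighted by $w(p)p^{-1-\sigma}$, has a Gamma distribution in the limit.

\begin{lemma}
Fix $\theta,t,\eta>0$ and $0\le a<b\le\infty$. Then
\begin{gather}
\sum_p\frac{w(p)^\theta}{p^{1+\xi}}\ll_\theta\xi^{1-\kappa^\theta}\qquad(0<\xi\le1),\label{crude}\\
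\sum_{a<\sigma\log p\le b}\frac{w(p)}{p^{1+t\sigma}}=\frac v{\Gamma(\kappa)}\int_a^b\xi^{\kappa-2}e^{-t\xi}\,d\xi+o(v).\label{gamma}
\end{gather}
In particular, the sum in \eqref{gamma} over all primes is $t^{1-\kappa}v/(\kappa-1)+o(v)$. The primes with $|\log w(p)-\ell\log\kappa|>\eta\ell$ contribute $o(v)$ to it.
\end{lemma}
\begin{proof}
By \eqref{pol}, $\sum_{p\le y}w(p)^\theta\ll y(\log y)^{\kappa^\theta-2}$, which gives \eqref{crude}. For $0<a<b<\infty$, \eqref{gamma} follows from Lemma 2.3, \eqref{par} and partial summation. (For $\kappa=2$ we have $z=o(1/\sigma)$, so only the case covered by \cite{K} is used.) The bound $R_z(y)\ll\frac y{\log y}(1+\frac{\log y}{\log z})^{\kappa-1}$ from \eqref{pol} allows $a\to0$ and $b\to\infty$. Finally, apply \eqref{crude} with $\xi=t\sigma$ and $\theta=1\pm\beta$. The exceptional primes contribute at most $vL^{-\beta\eta+O(\beta^2)+o(1)}$, which is $o(v)$ for a small fixed $\beta>0$.
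\end{proof}

The last lemma passes to short intervals. Put
$$
N:=\exp(L/\ell^4),\qquad\Delta:=\exp(-L/\ell^{13}),\qquad\|c\|^2:=\sum_m\frac{|c(m)|^2}m.
$$
Fix a smooth compactly supported $\Phi\ge0$. For $1\le T\le x$ and a finitely supported sequence $c$, define
\begin{align*}
S_c(X)&:=\sum_m\frac{c(m)}m\sum_{d\ge N}\frac Td\,\Phi\Big(T\log\frac{md}X\Big),\\
S^0_c(X)&:=\sum_m\frac{c(m)}m\int_N^\infty T\,\Phi\Big(T\log\frac{my}X\Big)\frac{dy}y.
\end{align*}
The inner integral is at most $\int\Phi$. It equals $\int\Phi$ when $X/(mN)$ is large enough, and vanishes when $X/(mN)$ is small enough.

\begin{lemma}
If $c=c_1*c_2$ with $c_1,c_2$ supported on $[T,2x]$, then for $X\le2x$,
\begin{equation}\label{all}
S_c(X)=S_c^0(X)+O(\Delta\|c_1\|\|c_2\|).
\end{equation}
Fix $0<\beta<1/4$. Let $\log Q\asymp H$ and $T\le2x/Q$, and let $\mathcal Q$ be the set of primes in $(Q,2Q]$. If $c\ge0$ is supported on $[x^{1-\beta},x/N^2]$ and $c'=c*1_{\mathcal Q}$, then
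\begin{equation}\label{almost}
\int_x^{2x}|S_{c'}(X)-S^0_{c'}(X)|^2\frac{dX}X\ll L^2Q^{-1/2+2\beta}\mathcal N,\qquad\mathcal N:=\sum_{n\le x}\frac{(c*1)(n)^2}n.
\end{equation}
\end{lemma}
\begin{proof}[Proof of \eqref{all}]
For an interval $I\subset[N,x^2]$ and $|t|\le x^2$,
\begin{equation}\label{vin}
Z_I(t):=\sum_{d\in I}d^{-1-it}-\int_Iy^{-1-it}\,dy\ll\Delta.
\end{equation}
Indeed, the part of $I$ above $|t|$ gives $O(1/N)$ by \cite[Theorem 4.11]{T}. On the part below $|t|$, the integral is $O(1/N)$. The sum is $O(L\exp(-c_0(\log N)^3/L^2))$ for some $c_0>0$, by Vinogradov's estimate \cite[Theorem 2]{F}.

Write $C(t)=\sum c(m)m^{-1-it}$. With $I=[N,x^2]$, Fourier inversion gives
\begin{equation}\label{four}
S_c(X)-S_c^0(X)=\frac1{2\pi}\int\widehat\Phi(t/T)C(t)Z_I(t)X^{it}\,dt.
\end{equation}
By the mean value theorem \cite[Corollary 3]{MV} and Cauchy's inequality, the integral of $|C|$ over any interval of length $T$ is $O(\|c_1\|\|c_2\|)$. Now use the rapid decay of $\widehat\Phi$, together with \eqref{vin} for $|t|\le x^2$ and $Z_I\ll L$ otherwise.
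\end{proof}
\begin{proof}[Proof of \eqref{almost}]
At the cost of the factor $L^2$ we may restrict $c$ to $m\sim M$. Then \eqref{four} holds for $c'$ and $X\in[x,2x]$ with an interval $I\subset[N,x^2]$ whose endpoints are $\asymp x/(MQ)$. Let $P(t)=\sum_{q\in\mathcal Q}q^{-1-it}$, so that $|P|\le1$. By Plancherel's theorem we must bound
\begin{equation}\label{planch}
\int|\widehat\Phi(t/T)P(t)C(t)Z_I(t)|^2\,dt.
\end{equation}
The integral of $|CZ_I|^2$ over any interval of length $T$ is $O(\mathcal N)$. For the sum in $Z_I$ this is the mean value theorem, as $md\asymp x/Q\gg T$. The integral in $Z_I$ is $O(1/(1+|t|))$, and $|C|^2\ll\|c\|^2\le\mathcal N$. So the $t$ with $|t|>x$ or $|P(t)|\le Q^{-1/4+\beta}$ contribute $O(Q^{-1/2+2\beta}\mathcal N)$.

Suppose that the remaining $t$ meet $R$ of the intervals $[n,n+1)$. Let $j=\lceil L/\log Q\rceil$. The discrete mean value theorem \cite[Theorem 9.4]{IK} for $P^j$ gives
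$$
R\ll Q^{j(1/2-2\beta)}2^jj!\,L=x^{1/2-2\beta+o(1)}.
$$
By the Hal\'asz--Montgomery inequality \cite[Theorem 9.6]{IK}, the integral of $|C|^2$ over these intervals is $\ll L(1+R\sqrt x/M)\|c\|^2\ll L\mathcal N$. By \eqref{vin} they contribute $O(\Delta^2L\mathcal N)$, which is acceptable.
\end{proof}

\section{Proof of Theorem 1.1}
\subsection*{The lower bound}
By \eqref{sand} we may take $f=\kappa^\omega$. Fix a small $\eta$ with $0<\eta<\eps/2$. We write $o_\eta(1)$ for a quantity that tends to $0$ when first $x\to\infty$ and then $\eta\to0$. Let
$$
\mathcal P:=\{p:\sqrt\eta<\sigma\log p\le1/\eta,\ w(p)\le L^{\log\kappa+\eta}\},\qquad\Sigma:=\sum_{p\in\mathcal P}\frac{w(p)}{p^{1+\sigma}}.
$$
Give $p\in\mathcal P$ the probability $w(p)p^{-1-\sigma}/\Sigma$. Let $k$ be an even integer nearest to $(1-2\eta)L/\mathbf E[\log p]$. By Lemma 2.4, $\mathbf E[\sigma\log p]=\kappa-1+o_\eta(1)$, and both $\Sigma$ and $k$ equal $(1+o_\eta(1))v/(\kappa-1)$.

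Choose $p_1,\dots,p_k$ independently, with repetitions allowed. For any product $m=\prod p_i$ of primes, put
$$
m^*:=\prod(p_i-1),\qquad D(m):=\sum_i\omega_z(p_i-1)-\omega_z(m^*).
$$
Then
\begin{equation}\label{def}
F(n)\ge w(m)\kappa^{-D(m)}\qquad\text{whenever }m\mid n.
\end{equation}
By \eqref{pol} and partial summation, $\mathbf P(q\mid p-1)\ll_\eta1/q$ for $q\le\exp(\sqrt\eta/(2\sigma))$. For larger $q$ this probability is trivially at most $L^{O(1)}/q$. Hence
\begin{equation}\label{ED}
\mathbf E[D(p_1\cdots p_k)]\le k^2\sum_{q>z}\mathbf P(q\mid p-1)^2\ll_\eta\frac{v^2}{z\log z}=o(v).
\end{equation}

By Chebyshev's inequality, $p_1\cdots p_{k/2}$ lies in $[x^{1/2-2\eta},x^{1/2-\eta/2}]$ with probability $1-o(1)$. Let $b(m)/m$ be its distribution conditioned on this event, and set
$$
c(m):=(b*b)(m)\,1_{D(m)\le\eta v}.
$$
Then $c$ is supported on $[x^{1-4\eta},x^{1-\eta}]$, and $\sum c(m)/m=1-o(1)$ by \eqref{ED}.

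An ordered $k$-tuple with product $m$ contributes at most $2w(m)e^{-(1-4\eta)v}\Sigma^{-k}$ to $c(m)$. If $n\le3x$ and $(c*1)(n)>0$, then $n$ has at most $k+5\sqrt\eta\,v$ prime factors in $\mathcal P$, counted with multiplicity. So the number of tuples whose product divides $n$ is at most
$$
k!\binom{k+\lfloor5\sqrt\eta\,v\rfloor}k=k!\,e^{o_\eta(1)v}.
$$
By Stirling's formula, $k!\,\Sigma^{-k}=\exp(-v/(\kappa-1)+o_\eta(1)v)$. Also $w(m)\le e^{(1+o_\eta(1))H}$ by the definition of $\mathcal P$. With \eqref{par} and \eqref{def} we obtain, for all $n\le3x$,
\begin{equation}\label{minor}
F(n)\ge e^{(1+o_\eta(1))\LL}(c*1)(n),\qquad(c*1)(n)\le e^{(1+o_\eta(1))H}.
\end{equation}

It remains to average $c*1$ over $(x,x+h]$. Take $T=x/h$, and take $\Phi$ supported in $(0,1/2)$ with integral $1$. We have $c\ge c^-:=(b*b)\cdot(1-D/(\eta v))$. With $b_q(m)=b(m)1_{q\mid m^*}$, the definition of $D$ gives
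$$
(b*b)\cdot D=2\,(bD)*b+\sum_{q>z}b_q*b_q.
$$
All these factors are supported on $[T,x]$, so \eqref{all} applies to each convolution. We have $D\ll L$, $\sum_q\|b_q\|^2\ll L\|b\|^2$, and $\|b\|^2\le\max b\le e^{O(v\ell)}$. The total error is therefore $o(1)$. By \eqref{ED},
$$
\frac1h\sum_{x<n\le x+h}(c*1)(n)\gg S_c(x)\ge S_{c^-}(x)=\sum_m\frac{c^-(m)}m+o(1)=1+o(1).
$$
The lower bound follows from \eqref{minor} on letting $\eta\to0$. For the sum over $n\le x$, use the interval $(x/2,x]$.

\subsection*{The upper bound}
Now take $f=f^+$. Write $n=n_0n_1$ with $n_0$ powerful, $n_1$ squarefree and $(n_0,n_1)=1$. For $n\le3x$, the primes $q\le z$ contribute a factor at most $(2L)^{B\pi(z)}=e^{o(v)}$ to $f(\phi(n))$. Thus
\begin{equation}\label{major}
F(n)\le e^{o(v)}n_0^{1/4}w(n_1).
\end{equation}
For $0<\theta\le1$ and fixed $t>0$, Rankin's method gives
\begin{equation}\label{rankin}
\sum_{n\le3x}F(n)^\theta\le x\exp\Big(tv+\sum_p\frac{w(p)^\theta}{p^{1+t\sigma}}+o(v)\Big).
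\end{equation}
With $\theta=t=1$, Lemma 2.4 gives the upper bound for the sum over $n\le x$.

In $(x,x+h]$ there are $O(hx^{-\eps/4}+\sqrt x)$ integers with $n_0>x^{\eps/2}$. They are negligible, since $F(n)\le x^{o(1)}$. For the others put $X=x/n_0$, $T=x/h$ and $Y=x^{\eps/4}$, so that $T^2Y^6\le X\le x$. Since $\sum n_0^{-3/4}$ converges, by \eqref{major} it suffices to prove, uniformly in this range of $X$, that
\begin{equation}\label{ub}
\sum_{X<n\le X+X/T}\mu^2(n)w(n)\le\frac XTe^{\LL+o(v)}.
\end{equation}

Let $J=\lceil\ell^2\rceil$, $R=\lceil5/\eps\rceil$, and $w^*(m)=\max_{p\mid m}w(p)$, with $w^*(1)=1$. For a set $\mathcal S$ of primes, define
$$
U(m):=\mu^2(m)w(m)^{1+1/J}w^*(m)^R,\qquad\Sigma(\mathcal S):=\sum_{p\in\mathcal S}\frac{w(p)^{1+1/J}}{p^{1+\sigma}}.
$$
Since $w^*(m)^R\le1+\sum_{p\mid m}w(p)^R$, \eqref{crude} gives
\begin{equation}\label{U}
\sum_{p\mid m\Rightarrow p\in\mathcal S}\frac{U(m)}{m^{1+\sigma}}\le L^{O(1)}e^{\Sigma(\mathcal S)}.
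\end{equation}
By H\"older's inequality and \eqref{crude} with $\theta=2$,
$$
\Sigma(\mathcal S)\le L^{O(1/J)}\Big(\sum_{p\in\mathcal S}\frac{w(p)}{p^{1+\sigma}}\Big)^{1-1/J},
$$
and $L^{O(1/J)}=1+o(1)$. So by \eqref{gamma}, the set of all primes has $\Sigma(\mathcal S)\le v/(\kappa-1)+o(v)$. The limiting distribution in \eqref{gamma} is continuous, so the primes in $(y,2y]\cup(Y,\infty)$ have $\Sigma(\mathcal S)=o(v)$, uniformly in $y$. We also have
\begin{equation}\label{U2}
\sum_{m\le2x}\frac{U(m)}m\le e^{\LL+o(v)},\qquad\sum_{m\le2x}\frac{U(m)^2}m\le\Delta^{-1}.
\end{equation}
The first bound follows from \eqref{U}. For the second, use Rankin's method and \eqref{crude} with $\theta=2R+4$ and $\xi=L^{-\kappa^{-\theta}}$. This bounds the sum by $\exp(O(L^{1-\kappa^{-\theta}}))$.

Let $n$ be counted in \eqref{ub}, and write $n=Prs$ as follows. The factor $s$ is the product of the primes $p\le Y$ dividing $n$. The factor $P$ is a prime divisor of $n/s$ at which $w$ is largest, with $P=1$ if $n=s$. Then $w(r)\le w(P)^R$.

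\emph{Case 1: $P>TY$.} Fix $m=n/P$. Then $P$ lies in an interval of length $X/(mT)\ge Y/2$. By Shiu's theorem \cite{S} for $\tau^B$, the sum of $w(P)$ over it is at most $L^{O(1)}X/(mT)$. Now sum over $m$ using \eqref{U2}.

\emph{Case 2: $r\ge T$.} Fix $m=n/r$. Then $w(n)\le U(m)$, and there are at most $X/(mT)+1\le3X/(mT)$ values of $r$. Again \eqref{U2} applies.

\emph{Case 3: $P\le TY$ and $r<T$.} Here $s\ge Y^5$. We claim that $s$ has a divisor $d\in[N,Y]$ with
$$
w(d)\le\max\big(w^*(n/d),\,w(n/d)^{1/J}\big).
$$
If $s$ has two prime factors $\ge N$, take the one with the smaller value of $w$. Otherwise its prime factors below $N$ have product at least $Y^4>N^{2J+2}$. They supply $J+1$ pairwise coprime divisors in $[N,N^2]$, and we take the one with the least value of $w$. This proves the claim.

Multiply $r$ by the primes dividing $s/d$, in increasing order, until the product $m_1$ is at least $T$. This is possible because $n/(Pd)\ge T$. Then $m_1<TY$, so $m_2:=n/(dm_1)\ge T$. By the claim,
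$$
n=m_1m_2d,\qquad w(n)\le U(m_1)U(m_2).
$$
Let $y$ be the power of $2$ for which the last prime used lies in $(y,2y]$. The prime factors of $m_1$ belong to $\mathcal S_1=\{p\le2y\}\cup\{p>Y\}$, and those of $m_2$ belong to $\mathcal S_2=\{p>y\}$. By the estimates above, $\Sigma(\mathcal S_1)+\Sigma(\mathcal S_2)\le v/(\kappa-1)+o(v)$.

Let $c_i$ be the restriction of $U$ to the integers in $[T,2x]$ composed of primes in $\mathcal S_i$, and take $\Phi\ge1_{[0,1]}$. By \eqref{all}, \eqref{U} and \eqref{U2}, each of the $O(L)$ values of $y$ contributes at most
$$
\frac{2X}TS_{c_1*c_2}(X)\ll\frac XT\Big(x^\sigma\sum_{m_1,m_2}\frac{c_1(m_1)c_2(m_2)}{(m_1m_2)^{1+\sigma}}+1\Big)\le\frac XTe^{\LL+o(v)}.
$$
This gives \eqref{ub}, and Theorem 1.1 is proved.

\section{Proof of Theorem 1.2}
\begin{proof}[Proof of \eqref{aa}]
The upper bound follows from \eqref{rankin} with $\theta=t=1$ and Markov's inequality. For the lower bound, take $c$ and $\Phi$ from the first part of Section 3. Apply \eqref{almost} with
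$$
Q=e^{(2+\eps)H},\qquad T=2x/h,\qquad\beta=4\eta.
$$
By \eqref{minor} and $\sum c(m)/m\le1$, we have $\mathcal N\le e^{(1+o_\eta(1))H}$. So for small $\eta$ the right side of \eqref{almost} is $O(e^{-\eps H/4})$. On the other hand,
$$
S^0_{c'}(X)=\sum_m\frac{c(m)}m\sum_{q\in\mathcal Q}\frac1q\gg\frac1L.
$$
Hence $S_{c'}(X)\gg1/L$ for almost all $X$. Since $(c'*1)(n)\le\omega(n)(c*1)(n)$, these $X$ satisfy
$$
\frac1h\sum_{X<n\le X+h}(c*1)(n)\gg L^{-2}.
$$
Now use \eqref{minor}, and let $\eta$ tend to $0$ sufficiently slowly.
\end{proof}
\begin{proof}[Proof of \eqref{ab}]
Define $A>0$ by $\kappa^{-A}=t^\kappa$, and put $\theta=1-A/\ell$. Form $w$ from $f^+$. By Lemma 2.4, including its last assertion,
$$
\sum_p\frac{w(p)^\theta}{p^{1+t\sigma}}=\kappa^{-A}\frac{t^{1-\kappa}v}{\kappa-1}+o(v)=\frac{tv}{\kappa-1}+o(v).
$$
By \eqref{rankin} and Markov's inequality, $\sum_{X<n\le X+h}F(n)^\theta\le he^{(t+o(1))\LL}$ for almost all $X$. Since $\sum F\le(\sum F^\theta)^{1/\theta}$, these $X$ satisfy
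$$
\frac1h\sum_{X<n\le X+h}F(n)\le h^{1/\theta-1}e^{(t+o(1))\LL}\le\exp\Big(\frac{tAH}\ell+(t+o(1))\LL\Big).
$$
Finally, $AH/\ell=-\LL\log t$.
\end{proof}

\section{The conjecture under the Lindel\"of hypothesis}
In this section only, assume the Lindel\"of hypothesis for $\zeta(s)$. We repeat the proof of \eqref{aa} with $Q=e^{(1+\eps)H}$, and estimate \eqref{planch} differently. As before, the $t$ with $|t|>x$ or $|P(t)|\le Q^{-1/2+\beta}$ contribute $O(Q^{-1+2\beta}\mathcal N)$. For small $\eta$ this is $O(e^{-\eps H/2})$.

For the other $t$, put $E=x/(MQ)\ge x^{\eta/2}$. The hypothesis and Perron's formula give $Z_I(t)\ll E^{-1/2}x^{o(1)}$. Let $j$ be the least integer with $Q^jM\ge x$, so that $Q^j=Ex^{o(1)}$. The coefficient of $n^{-1-it}$ in $P^jC$ is at most $(3L)^j\max c=x^{o(1)}$, and it vanishes for $n<x$. By the mean value theorem these $t$ contribute at most
$$
E^{-1}x^{o(1)}Q^{j(1-2\beta)}\int_{-x}^x|P(t)^jC(t)|^2\,dt\le E^{-2\beta}x^{o(1)}.
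$$
This saves a power of $x$. The rest of the proof of \eqref{aa} is unchanged, so the Lindel\"of hypothesis implies Conjecture 1.1.

\medskip\noindent\textbf{Remarks.}

\noindent1. Unconditionally, we do not know whether \eqref{aa} holds for $H\le\log h\le2H$. The factor $2$ comes from the term $R\sqrt x$ in the Hal\'asz--Montgomery inequality.

\noindent2. Theorem 1.1 determines the logarithms of the moments asymptotically, and not the moments themselves. Its exponent $1/2$ arises because \eqref{all} needs two factors of size at least $x/h$.

\end{document}
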